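\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\bf Improved Bounds on the Number of Edges}
\centerline{\bf in Triangle-Free 5-Critical Graphs}
\vskip .3in
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .4in
\centerline{\bf ABSTRACT}
\bigskip

\noindent Kostochka and Yancey showed that a $5$-critical graph on $n$ vertices has at least $\frac94n-\frac54$ edges. For triangle-free graphs, Postle raised the coefficient $\frac94$ to $\frac94+\frac1{84}$.

We raise it to $\frac94+\frac1{20}$: every triangle-free $5$-critical graph $G$ satisfies $|E(G)|\ge \frac{23}{10}|V(G)|+\frac12$. The same coefficient holds for all $5$-critical graphs, up to a term proportional to the number of vertex-disjoint triangles. We also construct triangle-free $5$-critical graphs with at most $\frac{37}{14}|V(G)|+O(1)$ edges, which improves the ratio $\frac83$ of Abbott, Hare and Zhou.

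\section{Introduction}

A graph is called \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subgraphs has smaller chromatic number. A lower bound on the number of edges of such graphs is a coloring theorem for sparse graphs. Kostochka and Yancey determined the optimal ratio of edges to vertices for every $k$. For $k=5$ their result reads as follows.

\begin{theorem}[Kostochka, Yancey \cite{KY}]\label{KY}
Every $5$-critical graph $G$ satisfies $$|E(G)|\ge \frac94|V(G)|-\frac54.$$
\end{theorem}

Equality holds for infinitely many graphs, but these contain many triangles. How much denser must a triangle-free critical graph be? For large $k$, Kostochka and Stiebitz~\cite{KS} showed that the ratio roughly doubles, to $k-o(k)$. For $k=4$ it does not change, and only the additive constant improves; see Moore and Smith-Roberge~\cite{MS}. Postle proved that the ratio does increase for $k=5$. Let $T(G)$ be the largest total weight of a family of vertex-disjoint triangles and copies of $K_4$ in $G$, where a triangle has weight one and a $K_4$ has weight two.

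\begin{theorem}[Postle \cite{Postle}]\label{Postle}
Every $5$-critical graph $G$ satisfies
$$|E(G)|\ge \left(\frac94+\frac1{84}\right)|V(G)|-\frac2{21}T(G)-\frac54.$$
\end{theorem}

Analogous results are known for $k=6$~\cite{GP} and for large $k$~\cite{GLP}, but as far as we know the gain of $\frac1{84}$ for triangle-free $5$-critical graphs has not been improved. We increase it to $\frac1{20}$.

\begin{theorem}\label{TriangleFree}
Every triangle-free $5$-critical graph $G$ satisfies
$$|E(G)|\ge \frac{23}{10}|V(G)|+\frac12.$$
\end{theorem}

In particular, triangle-free graphs of maximum average degree at most $\frac{23}5$ are $4$-colorable. We can also allow triangles. Let $\tau(G)$ be the least number of vertices meeting all triangles of $G$.

\begin{theorem}\label{FewTriangles}
Every $5$-critical graph $G$ satisfies
$$|E(G)|\ge \frac{23}{10}|V(G)|-\min\left\{\frac9{10}\tau(G),\frac{21}{10}T(G)\right\}+\frac3{10}.$$
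\end{theorem}

This improves Theorem~\ref{Postle} whenever $T(G)\le |V(G)|/53$. For larger $T(G)$, Theorem~\ref{Postle} may be the stronger of the two.

In the other direction, the best construction we know of is due to Abbott, Hare and Zhou~\cite{AHZ}. It has asymptotic ratio $k-\frac73$, which is optimal for $k=4$. We show that it is not optimal for $k=5$.

\begin{theorem}\label{Construction}
There are a constant $C$ and infinitely many triangle-free $5$-critical graphs $G$ with $|E(G)|\le \frac{37}{14}|V(G)|+C$.
\end{theorem}

So the optimal asymptotic ratio lies between $\frac{23}{10}$ and $\frac{37}{14}$. We have not been able to determine it.

Our reductions identify vertices and therefore create triangles. To keep track of where this has happened, we make the following definitions.

\begin{definition}
A \emph{boxed graph} is a graph $G$ with a nonempty family of disjoint vertex sets, called \emph{boxes}, such that each box has between one and four vertices and each triangle meets a box. A vertex in no box is \emph{free}. A free vertex is \emph{low} if its degree is four and \emph{high} if its degree is larger. An edge is \emph{outer} unless its ends lie in the same box.

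The \emph{parts} of $G$ are the boxes and the single free vertices. A \emph{region} is a union of parts. Put $w(v)=23-2d_G(v)$. If a region $R$ contains $q(R)$ boxes and spans $m(R)$ outer edges, then its \emph{potential} is
$$p(R)=\sum_{v\in R\text{ free}}w(v)+6q(R)-6m(R).$$
We write $p(G)$ for $p(V(G))$.
\end{definition}

\begin{definition}
A set of low vertices is \emph{thin} if it induces a $5$-cycle or a path on one, two or three vertices. A boxed graph is \emph{exceptional of type 1} if it has exactly one box and its free vertices form a thin set. It is \emph{exceptional of type 2} if it is the join $C_5\vee K_2$ and its boxes are the two single vertices of the $K_2$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{Main}
If $G$ is a $5$-critical boxed graph that is not exceptional, then $p(G)\le -12$.
\end{theorem}

An exceptional graph has potential $-3$, $-6$ or $-9$. Each vertex of a thin set has at least two neighbors outside the set, so the box of an exceptional graph of type 1 is never a single vertex.

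\begin{proof}[Proof of Theorems~\ref{TriangleFree} and~\ref{FewTriangles}]
For any choice of boxes,
$$23|V(G)|-10|E(G)|=p(G)+\sum_{Q\text{ a box}}\Big(\sum_{y\in Q}w(y)-6|E(G[Q])|-6\Big).$$
Suppose $G$ is triangle-free. By Brooks' theorem it has a vertex of degree at least five, which we make the only box. Then $G$ is not exceptional and the right side is at most $-12+7=-5$. This proves both theorems for triangle-free $G$.

Otherwise take as boxes either the single vertices of a smallest set meeting all triangles, or the cliques of a family attaining $T(G)$. As $G$ has minimum degree at least four, the summand is at most $9$ for a single vertex, $21$ for a triangle and $18$ for a $K_4$. Since $p(G)\le-3$, Theorem~\ref{FewTriangles} follows.
\end{proof}

Why this potential? In $p(G)$ a free vertex is worth $23$ and a box is worth $6$, while an outer edge costs $10$, $8$ or $6$ according as it has two, one or no free ends. So an identification does not incur a fixed penalty for new triangles, as it does in~\cite{Postle}. The new vertex pays for its triangles with its large degree. Indeed, deleting two adjacent low vertices gains $70-46=24$, and merging two degree-five neighbors of one of them into a box costs $46-6-16=24$. This lets us show that the low vertices of a minimum counterexample are independent.

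The framework of potentials and critical extensions comes from~\cite{KY,Postle}. The cheaper edges at boxes are similar in spirit to the list-dependent weights of Bradshaw, Choi, Kostochka and Xu~\cite{BCKX}. The final count combines a kernel argument from~\cite{KY,KR} with an idea of Krivelevich~\cite{Kri}: deleting an independent set leaves a $4$-critical subgraph.

The paper is organized as follows. Section 2 collects facts about vertices of degree four. Section 3 shows that almost all regions of a minimum counterexample have potential at least seven. In Sections 4 and 5 we apply this to its boxes and to its low vertices. Section 6 finishes the proof of Theorem~\ref{Main}, and Section 7 proves Theorem~\ref{Construction}.

\section{Vertices of Degree Four}

In this section $G$ is any $5$-critical boxed graph. A \emph{coloring} is a proper $4$-coloring unless we say otherwise. We write $e(X)=|E(G[X])|$ and $R+x=R\cup\{x\}$. We will often use without comment that the free vertices span no triangle, that $w=15$ on low vertices, and that $w\le13$ on high vertices. For a box $Q$, let $d(Q)$ be the number of outer edges meeting $Q$. Since $G$ has minimum degree at least four,
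\begin{equation}\label{BoxDegree}
d(Q)\ge |Q|(5-|Q|)\ge4.
\end{equation}

For a set $X$ of low vertices put $\gamma(X)=9|X|-6e(X)$. Since $X$ meets $4|X|-e(X)$ edges,
\begin{equation}\label{Gamma}
p(V(G)\setminus X)=p(G)+\gamma(X).
\end{equation}
For thin sets of size $1,2,3,5$, the values of $\gamma$ are $9,12,15,15$ respectively.

\begin{theorem}[Gallai \cite{Gallai}]\label{Gallai}
In a $5$-critical graph, each block of the subgraph induced by the vertices of degree four is a clique or an odd cycle.
\end{theorem}

In particular, there is no $4$-cycle of low vertices.

\begin{lemma}\label{AllLow}
If $G$ has only one box and no high vertex, then $G$ satisfies Theorem~\ref{Main}.
\end{lemma}
\begin{proof}
Let $X$ be the set of free vertices, so that $p(G)=6-\gamma(X)$. By Theorem~\ref{Gallai}, a component of $G[X]$ with $t$ vertices and $\mu$ cycles has $t-1+\mu$ edges and satisfies $t\ge4\mu+1$. It contributes $3t+6-6\mu$ to $\gamma(X)$. This is at least $9$, and it is at least $18$ unless the component is thin. Hence $X$ is thin or $p(G)\le-12$.
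\end{proof}

\begin{definition}
A partial coloring \emph{releases} an uncolored low vertex $u$ if it gives two neighbors of $u$ the same color.
\end{definition}

\begin{lemma}\label{Greedy}
If $X$ is a connected set of low vertices, then no coloring of $G-X$ releases a vertex of $X$.
\end{lemma}
\begin{proof}
If $u$ is released, color $X$ greedily in order of decreasing distance from $u$ in $G[X]$. This colors $G$, a contradiction.
\end{proof}

The next lemma is a form of the Main Lemma of Kierstead and Rabern~\cite{KR}. We include their argument.

\begin{lemma}\label{Kernel}
If $I$ is a nonempty independent set of $G$, then
$$\sum_{v\in I}(d(v)-3)>\sum_{v\notin I}\max\{0,\,3-d_{G-I}(v)\}.$$
\end{lemma}
\begin{proof}
Suppose not. Let $F$ be the set of edges meeting $I$. The set $X=I\cup\{v\notin I: d_{G-I}(v)\le2\}$ then spans at least $\sum_{v\in X}(d(v)-3)$ edges of $F$. Replace $X$ by a minimal nonempty set with this property. By minimality, each $Y\subseteq X$ meets at least $\sum_{v\in Y}(d(v)-3)$ of the edges of $F$ inside $X$. By Hall's theorem these edges can be oriented so that each $v\in X$ has indegree at least $d(v)-3$.

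Replace every other edge of $G[X]$ by two opposite arcs. A digraph in which all arcs missing some independent set come in opposite pairs is kernel-perfect, and a kernel-perfect digraph can be colored from any lists that are larger than its outdegrees (see~\cite[Section 2]{KR} for both facts). The outdegree of $v$ is at most $d_{G[X]}(v)-d(v)+3$. A coloring of $G-X$ leaves at least $d_{G[X]}(v)-d(v)+4$ colors for $v$, so it extends to $G$, a contradiction.
\end{proof}

\section{Potential}

From now until the end of Section 6, let $G$ be a counterexample to Theorem~\ref{Main} with as few parts as possible, and let $V=V(G)$. Thus $p(G)\ge-11$. A region is \emph{nontrivial} if it has at least two parts and is not $V$.

\begin{definition}
Let $R$ be a nontrivial region and let $\phi$ be a coloring of $G[R]$. Form $G_\phi$ from $G$ by identifying each nonempty color class to one vertex, making the set $K$ of these vertices a clique, and keeping one edge from each class of parallel edges. A coloring of $G_\phi$ would give a coloring of $G$, so $G_\phi$ has a $5$-critical subgraph $W$. As $G$ is critical, $W$ meets $K$.

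The boxes of $W$ are the nonempty intersections of $V(W)$ with $K$ and with the boxes of $G$ outside $R$. We call $W$ the \emph{extender}. The \emph{extension} $R'$ is the union of $R$ and all parts outside $R$ that meet $W$. An outer edge of $G[R']$ is \emph{unused} if it is not in $G[R]$ and does not survive as an edge of $W$. Let $\nu$ be the number of unused edges, and let
$$\beta=\sum_{v\in R'\setminus R\text{ free}}\big(d_G(v)-d_W(v)\big).$$
\end{definition}

Note that $R'\neq R$, and that $\beta$ is at least the number of edges from the free vertices of $R'\setminus R$ to $V\setminus R'$. If $W$ is exceptional, we put $\gamma_W=6-p(W)\in\{9,12,15\}$. In that case $\beta$ is also at least the number of high vertices of $G$ in $R'\setminus R$.

\begin{lemma}\label{Extension}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $W$ is not exceptional, then $p(R')\le p(R)-18-2\beta-6\nu$. Otherwise $p(R')=p(R)-\gamma_W-2\beta-6\nu$.
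\item[(b)] If $\phi$ releases $u$, then $R'$ contains neither $u$ nor any vertex joined to $u$ by a path of low vertices outside $R$.
\item[(c)] If $R$ consists of two free vertices with the same color, then $W$ is not exceptional.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing the potentials term by term gives
$$p(R')=p(R)+p(W)-6-2\beta-6\nu,$$
where the $6$ accounts for the box $K\cap V(W)$. Now $W$ is a boxed graph with fewer parts than $G$, so it satisfies Theorem~\ref{Main}. This proves (a).

A released vertex has degree at most three in $G_\phi$, so it is not in $W$. Also, a low vertex outside $R$ cannot be in $W$ if one of its neighbors in $G_\phi$ is not. This proves (b).

In (c), $K$ is a single vertex, so $W$ is not of type 1. If $W$ were of type 2, then one vertex of $R$ would have three neighbors on a $5$-cycle of free vertices, which gives a triangle of free vertices.
\end{proof}

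\begin{lemma}\label{Gap}
Let $R$ be a nontrivial region with $p(R)\le6$, and let $X=V\setminus R$. Then either
\begin{enumerate}
\item $X$ is thin and $p(R)\ge\gamma(X)-11$, or
\item $X$ is a single free vertex of degree five and $p(R)=6$.
\end{enumerate}
In particular $p(R)\ge-2$, and $p(R)\ge1$ if $|X|\ge2$.
\end{lemma}
\begin{proof}
Starting from any nontrivial region, take extensions repeatedly until $V$ is reached. By Lemma~\ref{Extension}(a), each step lowers the potential by at least $9$, and a step that adds a box lowers it by at least $15$. Hence
\begin{equation}\label{WeakGap}
p(S)\ge4\quad\text{for every nontrivial region $S$ that omits a box.}
\end{equation}

Since $p(R)-p(G)\le17$, the process from $R$ has only one step, and its extender is exceptional. Suppose the extender is of type 1, so that $X$ is its set of free vertices. If $\nu=0$, then $X$ is thin in $G$ and the first outcome holds by~\eqref{Gamma}. If $\nu\ge1$, then $\beta\ge1$, which forces $\gamma_W=9$ and $\nu=\beta=1$. This is the second outcome.

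So suppose the extender is of type 2. Then $\nu=0$. As every vertex of a box meets an outer edge, $X$ consists of a $5$-cycle $Z$ of low vertices and a box $\{h\}$, where $h$ is adjacent to all of $Z$ and to exactly one vertex $y\in R$. Each vertex of $Z$ has one neighbor in $R$. If all these neighbors equal $y$, then $G$ is exceptional of type 2. So some vertex of $Z$ has a neighbor $z\in R-y$.

Every coloring of $G[R]$ gives $y$ and $z$ the same color, for otherwise we could give $h$ the color of $z$, contrary to Lemma~\ref{Greedy}. Hence $G[R]+yz$ has a $5$-critical subgraph $H$, and $yz\in E(H)$. Let $H$ inherit its boxes from $G$, and if $y$ and $z$ are both free, make $\{z\}$ an additional box. Then $H$ is a boxed graph with fewer parts than $G$, and $d_H(v)\le d_G(v)$ for all $v\in V(H)$. Let $S$ be the union of the parts of $G$ that meet $H$. It is a nontrivial region omitting $\{h\}$.

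If no box was added, then $p(S)\le p(H)+6\le3$. If $\{z\}$ was added, then $H$ is not of type 1. It is not of type 2 either, since in $G$ the free vertex $z$ cannot have four neighbors on a $5$-cycle of free vertices. So $p(S)\le p(H)+6+(w(z)-6)\le3$. Both cases contradict~\eqref{WeakGap}.
\end{proof}

\section{Boxes in a Minimum Counterexample}

\begin{lemma}\label{Apart}
No edge joins two different boxes.
\end{lemma}
\begin{proof}
Suppose boxes $Q$ and $Q'$ are joined by $m\ge1$ edges. Let $R=Q\cup Q'$ and $X=V\setminus R$, so that $p(R)=12-6m$. If $X$ is empty, then $m\ge4$ by~\eqref{BoxDegree} and $p(G)\le-12$. So Lemma~\ref{Gap} applies. Its second outcome gives $m=1$ and $d(Q)+d(Q')=7$, contrary to~\eqref{BoxDegree}. Thus $X$ is thin, and either $m=1$, or $m=2$ and $|X|=1$.

In the latter case $d(Q)+d(Q')=8$. Equality in~\eqref{BoxDegree} shows that $G$ is $4$-regular and that $|Q|,|Q'|\in\{1,4\}$. So $|V|\ne5$, contrary to Brooks' theorem.

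Hence there is just one edge $qq'$ with $q\in Q$ and $q'\in Q'$. For any other pair $y\in Q$, $y'\in Q'$, some coloring of $G[R]$ gives $y$ and $y'$ the same color. By Lemma~\ref{Greedy}, each $x\in X$ is therefore of one of three kinds: $N(x)\cap R$ is a subset of $Q$, is a subset of $Q'$, or equals $\{q,q'\}$. If all are of the third kind, then $G$ is exceptional of type 2. By~\eqref{BoxDegree} they are not all of the first kind, nor all of the second.

So some edge $xx'$ of $G[X]$ has ends of different kinds. We may name them so that $x$ is not of the third kind and $X-x$ is connected; if $G[X]$ is a path, let $x$ be an end of it. By symmetry assume that $x$ is of the first kind. Color $Q$, and give $x$ a color $\alpha$ missing from its at most three neighbors in $Q$.

Now color $Q'$ so that $x'$ has a neighbor of color $\alpha$ in $R$. If $x'$ is of the second kind, we give $\alpha$ to one of its neighbors in $Q'-q'$. If it is of the third kind, we give $\alpha$ to $q'$ unless $q$ already has this color. Then $x'$ is released, contrary to Lemma~\ref{Greedy} for $X-x$.
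\end{proof}

\begin{lemma}\label{AtMostTwo}
A free vertex has at most two neighbors in each box.
\end{lemma}
\begin{proof}
Suppose $x$ has at least three neighbors in a box $Q$. Let $R=Q+x$, so that $p(R)\le3$. By Lemma~\ref{Gap}, $V\setminus R$ is empty or is a thin set of size at most two. Then $x$ is high by Lemma~\ref{AllLow}, and it has at most one neighbor outside $R$. So it has exactly one there and four in $Q$. This gives $p(R)=-5$, contrary to Lemma~\ref{Gap}.
\end{proof}

\begin{lemma}\label{NoDoubleEdge}
Two adjacent free vertices cannot both have two neighbors in the same box.
\end{lemma}
\begin{proof}
Suppose $x$ and $y$ are adjacent and each has two neighbors in $Q$. Let $R=Q+x+y$ and $X=V\setminus R$. Each of $x,y$ has a neighbor in $X$, and $p(R)=w(x)+w(y)-24\le6$. By Lemma~\ref{Gap} all vertices of $X$ are free. So $x$ and $y$ have no common neighbor in $X$, and hence $X$ is thin.

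By Lemma~\ref{AllLow} we may assume that $y$ is high. Its neighbors in $X$ are independent, so there are exactly two of them, say $x_1$ and $x_3$, and $\gamma(X)=15$. Thus $p(R)\ge4$, which shows that $x$ is low.

The set $I=\{x,x_1,x_3\}$ is independent. Let $x_2$ be the common neighbor of $x_1$ and $x_3$ in $X$, and let $x'$ be the neighbor of $x$ in $X$. Then $x'\notin I$, and $x'$ is adjacent to $x_1$ or $x_3$. In $G-I$ each of $y,x_2,x'$ has degree at most two, and if $x'=x_2$ then this vertex has degree one. So the right side in Lemma~\ref{Kernel} is at least three. The left side equals three, a contradiction.
\end{proof}

\begin{lemma}\label{NoTypeOne}
If $R=Q+c$ for a box $Q$ and a free vertex $c$, then no extender of $R$ is of type 1.
\end{lemma}
\begin{proof}
Suppose $W$ is such an extender, and let $X$ be its set of free vertices. A vertex of degree $j$ in $W[X]$ has at least $4-j$ neighbors in $R$. By Lemma~\ref{AtMostTwo}, $|X|\ne1$.

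If $W[X]$ is a longer path, then an end of it is adjacent to $c$ and has two neighbors in $Q$. The next vertex is not adjacent to $c$, so it too has two neighbors in $Q$. If $W[X]$ is a $5$-cycle, then two consecutive vertices are not adjacent to $c$, so each has two neighbors in $Q$. Both cases contradict Lemma~\ref{NoDoubleEdge}.
\end{proof}

\section{Low Vertices in a Minimum Counterexample}

Call a low vertex \emph{paired} if it has a low neighbor. We show in three steps that there are no paired vertices.

\begin{lemma}\label{OneBox}
A paired vertex has neighbors in at most one box.
\end{lemma}
\begin{proof}
Suppose $u$ and $v$ are adjacent low vertices and $u$ has neighbors in different boxes $Q$ and $Q'$. Color each of these boxes with distinct colors. By Lemma~\ref{Apart}, each of the $24$ permutations of the colors on $Q'$ gives a coloring of $R=Q\cup Q'$. At least six of these release $u$. Let $R'$ be an extension for one of them.

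By Lemma~\ref{Extension}, $u,v\notin R'$ and $p(R')\le12-9=3$. Lemma~\ref{Gap} now gives $V\setminus R'=\{u,v\}$ and $p(R')\ge1$. So the extender is exceptional with $\gamma_W=9$. That is, $R'=R+x$ for a free vertex $x$ with at least four neighbors in $R$. By Lemma~\ref{AtMostTwo} it has exactly two in each box.

Only four of the permutations give these four neighbors distinct colors. Hence some coloring of $R+x$ releases $u$, contrary to Lemma~\ref{Greedy}.
\end{proof}

\begin{lemma}\label{NoBox}
All neighbors of a paired vertex are free.
\end{lemma}
\begin{proof}
Suppose a paired vertex $u$ has a neighbor in a box $Q$. If possible, choose $u$ to have only one low neighbor. Let $v$ be a low neighbor of $u$. By Lemmas~\ref{AtMostTwo} and~\ref{OneBox}, the set $N(u)\setminus(Q+v)$ consists of one or two free vertices. We define a subset $C$ of it and a region $S$, in two cases.

\medskip\noindent
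\emph{Case 1: some $c\in N(u)\setminus(Q+v)$ is not adjacent to some $y\in N(u)\cap Q$.}
Let $C=\{c\}$. Color $Q$ with distinct colors and give $c$ the color of $y$. This releases $u$. Let $S$ be an extension of $Q+c$, with extender $W$. Then $u,v\notin S$, so $p(S)\ge1$ by Lemma~\ref{Gap}.

By Lemma~\ref{NoTypeOne}, $W$ is not of type 1. Suppose it is of type 2. Then each vertex of its free $5$-cycle has a neighbor in $Q+c$ and a neighbor in another box. Of any two consecutive vertices of this cycle, one is not adjacent to $c$. So by Lemma~\ref{OneBox} they are not both low in $G$. Hence $\beta\ge3$ and $p(S)\le21-15-6=0$, a contradiction. Thus $W$ is not exceptional, and $p(S)\le w(c)-12-2\beta$.

\medskip\noindent
\emph{Case 2: there are no such $c$ and $y$.}
By Lemma~\ref{NoDoubleEdge}, $u$ has only one neighbor $y$ in $Q$. So $N(u)=\{y,v,b,c\}$, where $b$ and $c$ are both adjacent to $y$. Let $C=\{b,c\}$ and give $b$ and $c$ the same color. Let $C'$ be an extension of $C$, and put $S=C'\cup Q$.

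The extender is not exceptional by Lemma~\ref{Extension}(c). If $Q\subseteq C'$, then one of $by$ and $cy$ is unused. Otherwise $p(S)\le p(C')+6-12$. Either way, $p(S)\le w(b)+w(c)-24-2\beta$.

\medskip
Let $\lambda$ be the number of low vertices in $C$. In both cases
\begin{equation}\label{Lambda}
p(S)\le |C|+2\lambda-2\beta\le6.
\end{equation}
The set $X=V\setminus S$ contains $u$ and $v$, so it is thin and $p(S)\ge\gamma(X)-11$. Every edge from $X$ to a free vertex of $S\setminus C$ is counted by $\beta$, and its end in $S$ is high by Lemma~\ref{Extension}(b).

Suppose first that $X=\{u,v\}$. As $v$ has no neighbor in $C$, its only low neighbor is $u$. By Lemmas~\ref{AtMostTwo} and~\ref{OneBox} it has at most two neighbors in boxes, so $\beta\ge1$. If $\lambda\ge1$, then $u$ has at least two low neighbors. By the choice of $u$, the vertex $v$ then has no neighbor in a box, and $\beta\ge3$. In either case~\eqref{Lambda} gives $p(S)\le0$, a contradiction.

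So $\gamma(X)=15$ and $p(S)\ge4$. By~\eqref{Lambda}, $|C|=2$ and $\lambda\ge1$. Then $v$ is the only neighbor of $u$ in $X$, so $G[X]$ is a path $uvv'$. There is no $4$-cycle of low vertices, so $v'$ has no low neighbor in $C$. Hence $v'$ has at most one neighbor in $C$, and its only low neighbor is $v$. By the choice of $u$, the vertex $v'$ has no neighbor in a box. Thus $\beta\ge2$ and $p(S)\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{Independent}
The low vertices form an independent set.
\end{lemma}
\begin{proof}
Suppose the low vertices induce a component $D$ with at least two vertices. By Theorem~\ref{Gallai}, an end-block $B$ of $D$ is an edge or a cycle of length at least five. Let $u$ be a vertex of $B$ that is not a cut vertex of $D$, and let $v$ be a neighbor of $u$ in $B$. By Lemma~\ref{NoBox} we can write $N(u)=\{v,a,b,c\}$, where $a$ and $b$ are high. The vertex $c$ is high if $B$ is an edge, and lies on $B$ otherwise.

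Give $a$ and $b$ the same color, and let $S$ be an extension of $\{a,b\}$. By Lemma~\ref{Extension}, $S$ is disjoint from $D$ and
$$p(S)\le26-18-2\beta=8-2\beta.$$

\begin{claim}
$\beta=0$.
\end{claim}
\begin{proof}
Otherwise $V\setminus S$ is thin by Lemma~\ref{Gap}, so it equals $V(D)$. If $D$ is an edge, then six edges leave it and only two of them end in $\{a,b\}$. If not, then at least eight edges leave $D$ and at most four of them end in $\{a,b\}$. By Lemma~\ref{NoBox} the remaining edges are counted by $\beta$. So $\beta\ge4$ and $p(S)\le0$, contrary to Lemma~\ref{Gap}.
\end{proof}

Thus no free vertex of $S$ other than $a$ and $b$ has a neighbor outside $S$. In particular $c\notin S$. Since $N(u)$ is independent, all neighbors of $c$ or $v$ in $S$ lie in boxes. By Lemma~\ref{NoBox}, $v$ has no neighbor in $S$.

\begin{claim}\label{FewIntoS}
The vertex $c$ has at most one neighbor in $S$, and each free vertex outside $S$ has at most two.
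\end{claim}
\begin{proof}
If $c$ has at least two neighbors in $S$, then it is high by Lemma~\ref{NoBox}, and $p(S+c+u)\le8+(13-12)+(15-18)=6$. If a free vertex $x\notin S$ has at least three neighbors in $S$, then $p(S+x)\le5$. In either case the complement of this region contains $v$ and at least three neighbors of $v$, contrary to Lemma~\ref{Gap}.
\end{proof}

Take any coloring of $G[S]$. By Claim~\ref{FewIntoS}, we can extend it to $c$ so that two of $a,b,c$ have the same color. This releases $u$. Let $S'$ be an extension of $S+c$ with extender $W$, and write $\beta'$ for its parameter $\beta$. Then $u,v\notin S'$.

Suppose $W$ is exceptional with $\gamma_W\le12$. Then it has either one free vertex, with at least four neighbors in $S+c$, or two adjacent free vertices, each with at least three neighbors in $S+c$. Two adjacent free vertices are not both adjacent to $c$, so both cases contradict Claim~\ref{FewIntoS}. Therefore
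$$p(S'+u)\le8+w(c)-15-2\beta'+(15-18)=w(c)-10-2\beta'.$$
By Lemma~\ref{Gap}, the set $X=V\setminus(S'+u)$, which contains $v$, is thin and satisfies
$$\gamma(X)+2\beta'\le w(c)+1.$$

The vertex $v$ has $3-d_{G[X]}(v)$ neighbors in $S'$. They are free and lie outside $S+c$, so $\beta'\ge3-d_{G[X]}(v)$. Hence $\gamma(X)+2\beta'$ is at least $15$, and it is at least $17$ if $|X|\ge3$. If $c$ is high, then $w(c)+1\le14$, a contradiction. If $c$ is low, then $w(c)+1=16$, and $X$ contains $V(B)\setminus\{u,c\}$ by Lemma~\ref{Extension}(b). So $|X|\ge3$, again a contradiction.
\end{proof}

We need one more restriction on the boxes.

\begin{lemma}\label{FourBox}
If $Q$ is a box with four vertices, then $d(Q)\ge7$.
\end{lemma}
\begin{proof}
Suppose $d(Q)\le6$. If $Q$ is not a clique, then it induces $K_4$ minus an edge and all its vertices have degree four, contrary to Theorem~\ref{Gallai}. So $Q$ is a clique and $\sum_{y\in Q}(d(y)-4)\le2$.

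Let $y_1\in Q$ have degree four, and let $z$ be its neighbor outside $Q$. By Lemmas~\ref{Apart} and~\ref{AtMostTwo}, $z$ is free and has a non-neighbor in $Q$. Let $y$ be such a non-neighbor of largest degree. Let $\phi$ be a coloring of $R=Q+z$ with $\phi(z)=\phi(y)$, and let $R'$ be an extension with extender $W$.

In $G_\phi$ the vertex $y_1$ has degree three. Suppose $y'\in Q\setminus\{y,y_1\}$ has degree at least five in $G_\phi$. Then either $y'$ is adjacent to $z$ and $d_G(y')=6$, or it is not and $d_G(y')=d_G(y)=5$. In both cases $y'$ has degree exactly five in $G_\phi$, and the fourth vertex of $Q$ has degree at most four. So in $G_\phi$ the vertices of the triangle $Q-y$ always have degrees at most $3$, $4$ and $5$ in some order. Considering them in this order shows that none is in $W$.

Thus $W$ has a box with one vertex, and it is not of type 1. If it is of type 2, then $\beta\ge3$ by Lemma~\ref{Independent}. In all cases $p(R')\le p(R)-18-6\nu$. Since $p(R)\le15$, Lemma~\ref{Gap} gives $R'=V$. Each vertex of $Q-y$ meets an outer edge, which either lies in $G[R]$ or is unused. Hence $p(G)\le6+15-18-3\cdot6=-15$, a contradiction.
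\end{proof}

\section{Counting}

We now complete the proof of Theorem~\ref{Main}. Moore and Smith-Roberge~\cite{MS} proved that if $H$ is $4$-critical and its largest family of vertex-disjoint triangles has size $t$, then $5|V(H)|-3|E(H)|-t\le-2$. The only exceptions are $K_4$, the wheel $W_5=C_5\vee K_1$, and certain graphs with $t\in\{2,3\}$. We need the following special case.

\begin{theorem}[Moore, Smith-Roberge \cite{MS}]\label{MS}
If a $4$-critical graph $H$ does not have two vertex-disjoint triangles, then $H$ is $K_4$ or $W_5$, or $3|E(H)|\ge5|V(H)|+1$.
\end{theorem}

Let $L$ be the set of low vertices, and let $\sigma=\sum_{v\text{ high}}(d(v)-5)\ge0$. Splitting each outer edge equally between its ends gives
\begin{equation}\label{Charge}
\begin{split}
-p(G)&=\sum_{v\text{ free}}(5d(v)-23)+\sum_Q(3d(Q)-6)\\
&=\sum_{v\in V}(d(v)-3)-4|L|+4\sigma+\sum_Qb(Q),
\end{split}
\end{equation}
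where $Q$ ranges over the boxes and
\begin{equation}\label{b}
\begin{split}
b(Q)&=2d(Q)+3|Q|-2e(Q)-6\\
&=2\sum_{y\in Q}(d(y)-4)+11|Q|-6e(Q)-6.
\end{split}
\end{equation}
By~\eqref{BoxDegree} and Lemma~\ref{FourBox}, $b(Q)$ is at least $5,10,9,8$ for $|Q|=1,2,3,4$ respectively.

For a nonempty independent set $I$, put ${\rm ex}(I)=\sum_{v\notin I}\max\{0,d_{G-I}(v)-3\}$. By Lemma~\ref{Kernel},
\begin{align*}
\sum_{v\in V}(d(v)-3)&=\sum_{v\in I}(d(v)-3)+\sum_{v\notin I}(d_{G-I}(v)-3)+\sum_{v\in I}d(v)\\
&\ge1+{\rm ex}(I)+\sum_{v\in I}d(v).
\end{align*}
As $-p(G)\le11$, it follows from~\eqref{Charge} that whenever $|I|\ge|L|$,
\begin{equation}\label{Budget}
{\rm ex}(I)+\sum_{v\in I}(d(v)-4)+4\sigma+\sum_Qb(Q)\le10.
\end{equation}
Such a set $I$ exists by Lemma~\ref{Independent}, so $\sum_Qb(Q)\le10$.

\begin{lemma}\label{NoFourBox}
Every box has at most three vertices.
\end{lemma}
\begin{proof}
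Suppose $|Q|=4$. Then $Q$ is the only box. Also $L\neq\emptyset$, since otherwise~\eqref{Charge} gives $-p(G)\ge3d(Q)-6\ge15$. Let $r$ be the number of edges from $Q$ to high vertices. The vertices of $Q$ contribute at least $r+2e(Q)-12$ to ${\rm ex}(L)$. So~\eqref{Budget} with $I=L$ gives $2d(Q)+r\le16$. By Lemma~\ref{FourBox}, $r\le2$.

Suppose a low vertex $u$ has exactly one neighbor $y$ in $Q$. Its other three neighbors are high, so one of them, say $c$, is not adjacent to $y$. Color $Q+c$ so that $c$ and $y$ have the same color, and let $S$ be an extension. Its extender has only one box, so it is not exceptional by Lemma~\ref{NoTypeOne}. Thus $p(S)\le1-2\beta$ and $u\notin S$. By Lemmas~\ref{Gap} and~\ref{Independent}, $V\setminus S=\{u\}$. But then $\beta\ge2$ and $p(S)\le-3$, contrary to Lemma~\ref{Gap}.

Let $L_0$ be the set of low vertices with a neighbor in $Q$. We now know that each has exactly two neighbors in $Q$ and two high neighbors, so $d(Q)=2|L_0|+r$. Color $G-Q-L_0$, and consider the $24$ ways of giving distinct colors to the vertices of $Q$. Each edge from $Q$ to a high vertex is monochromatic in six of them. Each vertex of $L_0$ sees all four colors in at most four of them. Since
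$$6r+4|L_0|=2d(Q)+4r\le16+3r\le22,$$
one of them extends to a coloring of $G$, a contradiction.
\end{proof}

Let $I$ be a largest independent set of $G$, chosen to maximize $\sum_{v\in I}d(v)$. Since $G-I$ is not $3$-colorable, it has a $4$-critical subgraph $H$. Put
$$k=\sum_{v\in V(H)}(d_H(v)-3)\le{\rm ex}(I).$$

A copy of $K_4$ in $G$ meets only one box by Lemma~\ref{Apart}. So it has one or two free vertices by Lemma~\ref{NoFourBox}, contrary to Lemma~\ref{AtMostTwo} or Lemma~\ref{NoDoubleEdge}. Hence $H\ne K_4$, and $k\ge1$ by Brooks' theorem. Now~\eqref{Budget} gives $\sum_Qb(Q)\le9$. Thus there is only one box $Q$, and $|Q|\in\{1,3\}$.

\begin{lemma}\label{Swap}
$\displaystyle\sum_{v\in I}(d(v)-4)+4\sigma+2\sum_{y\in Q}(d(y)-4)\ge k$.
\end{lemma}
\begin{proof}
Give each vertex a charge equal to its contribution to the left side. We move charge, keeping all charges nonnegative, so that each $v\in V(H)$ has at least $d_H(v)-3$. Such a vertex has a neighbor in $I$, so $d_H(v)-3\le d(v)-4$. Hence its own charge suffices unless $v$ is free, $d(v)=5$ and $d_H(v)=4$.

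In that case $v$ has a unique neighbor $v^*$ in $I$, and it takes one unit from $v^*$. Since $I-v^*+v$ is independent, the choice of $I$ gives $d(v^*)\ge5$. Two vertices that take from the same $v^*$ must be adjacent, as otherwise they could replace $v^*$ in $I$. So if $v^*$ is free, it gives at most one unit and has charge at least one. If $v^*\in Q$, it gives at most two units and has charge at least three.
\end{proof}

Combining Lemma~\ref{Swap} with~\eqref{b} and~\eqref{Budget} gives
$$2k+11|Q|-6e(Q)-6\le10.$$
If $|Q|=3$, the left side is at least $11$. So $Q$ is a single vertex $h$ and $k\le2$.

Every triangle of $H$ contains $h$, so Theorem~\ref{MS} applies. If $3|E(H)|\ge5|V(H)|+1$, then $k\ge(|V(H)|+2)/3>2$, a contradiction. Hence $H=W_5$, its hub is $h$, and $k=2$. Since $h$ also has a neighbor in $I$, we have $d(h)\ge6$ and $b(Q)\ge9$. Then ${\rm ex}(I)+b(Q)\ge11$, contrary to~\eqref{Budget}. This proves Theorem~\ref{Main}.\qed

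\section{A Construction}

We finish by proving Theorem~\ref{Construction}. Define a graph $Y$ as follows.
\begin{enumerate}
\item Take a $5$-cycle $c_1c_2c_3c_4c_5$ and vertices $x_1,x_2,x_3$. Join $x_1$ to $c_1$ and $c_3$, join $x_2$ to $c_2$ and $c_4$, and join $x_3$ to $c_5$.
\item Add vertices $y$ and $z$, each adjacent to $x_1,x_2,x_3$.
\item Add a vertex $t$ adjacent to $y$, and three \emph{terminals} $s_1,s_2,s_3$, each adjacent to $z$ and $t$.
\end{enumerate}
Then $Y$ is triangle-free and has $14$ vertices and $23$ edges. The graph built in the first two steps appears in Davies's construction of sparse triangle-free $4$-critical graphs; see~\cite{MS}.

\begin{lemma}\label{Gadget}
The graph $Y$ is $3$-colorable, and in each of its $3$-colorings all terminals have the same color. If $v$ is not a terminal, then $Y-v$ has a $3$-coloring in which they do not all have the same color.
\end{lemma}
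\begin{proof}
Give color $1$ to $y,z,c_1,c_3$, color $2$ to $x_1,x_3,c_2,c_4,t$, and color $3$ to the rest. This is a $3$-coloring. If $y$ and $z$ had different colors in some $3$-coloring, then $x_1,x_2,x_3$ would all have the third color, and the $5$-cycle would be $2$-colored. So $y$ and $z$ agree, $t$ and $z$ differ, and the terminals agree.

If $v$ is $z$ or $t$, then each terminal has two colors available. If $v=y$, the same holds after we recolor $t$ with the color of $z$. Otherwise give color $1$ to $y$, color $2$ to $z$ and $t$, and color $3$ to each $x_j\ne v$. If $v=x_j$, also give color $3$ to its neighbors on the cycle. What remains of the cycle is a union of paths, which we color with $1$ and $2$. Again each terminal has two colors available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Construction}]
Fix a triangle-free $5$-critical graph and delete one edge from it. We call a copy of the result a \emph{link} between the ends of that edge. A link is $4$-colorable, and its ends always receive the same color. Fix also a $3$-coloring of $Y$ with classes $A_1,A_2,A_3$, where $A_1$ contains the terminals.

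Let $Y_0$ consist of terminals $s_1,s_2,s_3$, a link between $s_1$ and $s_2$, and a link between $s_2$ and $s_3$. Let $Y_1,\dots,Y_m$ be copies of $Y$. For $1\le i\le m$ and $1\le j\le3$, join the terminal $s_j$ of $Y_{i-1}$ to all of $A_j$ in $Y_i$. Finally, add a link between the terminal $s_1$ of $Y_m$ and a new vertex, and join the new vertex to the terminal $s_2$ of $Y_m$. The resulting graph $G_m$ is triangle-free and has $37m+O(1)$ edges.

Suppose $G_m$ has a $4$-coloring. The terminals of $Y_0$ agree. If the terminals of $Y_{i-1}$ agree, then $Y_i$ is $3$-colored, so its terminals agree by Lemma~\ref{Gadget}. But the last link forces $s_1$ and $s_2$ to differ in $Y_m$. Hence $G_m$ is not $4$-colorable.

Now let $v\in V(Y_i)$ with $1\le i<m$. We show that $G_m-v$ is $4$-colorable. Color $Y_0,\dots,Y_{i-1}$ in order, and then $3$-color $Y_i-v$ avoiding the color of the terminals of $Y_{i-1}$. If $v$ is not a terminal, Lemma~\ref{Gadget} lets us do this so that the terminals of $Y_i$ do not all agree. If $v$ is a terminal, we treat it in what follows as having a color different from the other two.

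Suppose the terminals $s_1,s_2,s_3$ of one copy have colors $\alpha_1,\alpha_2,\alpha_3$ that are not all equal, say $\alpha_2\ne\alpha_1$. In the next copy, color $A_2$ with $\alpha_1$, and color $A_3$ with one color other than $\alpha_1$ and $\alpha_3$. The case $\alpha_3\ne\alpha_1$ is symmetric. Two colors remain available at every vertex of $A_1$, so we can make $s_1$ and $s_2$ differ in this copy. We continue in this way to $Y_m$ and then color the last link.

So every $5$-critical subgraph of $G_m$ contains all vertices of $Y_1,\dots,Y_{m-1}$. It has at least $14(m-1)$ vertices and at most $37m+O(1)$ edges, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHZ} H. L. Abbott, D. R. Hare and B. Zhou, Sparse color-critical graphs and hypergraphs with no short cycles, J. Graph Theory 18 (1994), 373--388.
\bibitem{BCKX} P. Bradshaw, I. Choi, A. Kostochka and J. Xu, A lower bound on the number of edges in DP-critical graphs, arXiv:2409.00937.
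\bibitem{Gallai} T. Gallai, Kritische Graphen I, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963), 165--192.
\bibitem{GP} W. Gao and L. Postle, On the minimal edge density of $K_4$-free 6-critical graphs, arXiv:1811.02940.
\bibitem{GLP} R. Gould, V. Larsen and L. Postle, Structure in sparse $k$-critical graphs, arXiv:2107.00976.
\bibitem{KR} H. A. Kierstead and L. Rabern, Extracting list colorings from large independent sets, J. Graph Theory 86 (2017); arXiv:1512.08130.
\bibitem{KS} A. V. Kostochka and M. Stiebitz, On the number of edges in colour-critical graphs and hypergraphs, Combinatorica 20 (2000), 521--530.
\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, J. Combin. Theory Ser. B 109 (2014), 73--101.
\bibitem{Kri} M. Krivelevich, On the minimal number of edges in color-critical graphs, Combinatorica 17 (1997), 401--426.
\bibitem{MS} B. Moore and E. Smith-Roberge, A density bound for triangle-free 4-critical graphs, J. Graph Theory 103 (2023); arXiv:2012.01503.
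\bibitem{Postle} L. Postle, On the minimum number of edges in triangle-free 5-critical graphs, European J. Combin. 66 (2017); arXiv:1602.03098.
\end{thebibliography}
\end{document}
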